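# Full coherence from a single tone: the amplitude law of photon-assisted tunneling in a double well

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much coherence a sinusoidal tilt of constant amplitude $A$ and frequency $\Omega$ can create in $N$ strongly interacting bosons that start in the twin-Fock state of a double well. For untilted wells in the multiphoton limit, the best coherence degree is an explicit staircase function of $A/U$, where $U$ is the interaction. It equals one precisely when $A>(N-1)U$. The reason is that the photon number alone tunes all open Fock-space couplings independently. With a static tilt, one tone prepares any real superposition of Fock states, up to a fixed phase gradient. We also give a drive in closed form for which the coherence grows as $\tanh\kappa t$. All statements are proved for the full time-dependent two-mode Hamiltonian.

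## I. Introduction

Cold atoms in a double well are a standard setting for studying how interactions destroy phase coherence and how driving restores it. When the interaction blocks tunneling, a modulated tilt can supply the missing energy [1,2]. This photon-assisted tunneling depends on the site occupations, as has been observed in optical lattices [3]. Bermudez and Porras derived effective models in which the occupations fix the order of the Bessel factor that renormalizes the hopping [4]. Recently, modulation at one frequency, with numerically optimized parameters, was proposed for sorting Fock states of up to three photons [5].

Control of arbitrarily many levels has relied on richer drives. Switching the tilt can generate any unitary in the double well [6], and shaped tilts can prepare the twin-Fock state [7]. Momentum-space ladders are programmed with one frequency for each link [8] or with a designed waveform [9].

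We consider the model ($\hbar=1$)

$$
H(t)=-v(a_1^\dagger a_2+a_2^\dagger a_1)+\frac U2\sum_{i=1,2}n_i(n_i-1)+\frac12(\Delta+A\cos\Omega t)(n_1-n_2),\tag{1}
$$

with $v,U,A,\Omega>0$, even $N$, and initial state $|N/2,N/2\rangle$. The coherence degree is $\alpha=|\lambda_1-\lambda_2|/N$, where $\lambda_{1,2}$ are the eigenvalues of $\langle a_i^\dagger a_k\rangle$. Hao, Feng and Yang [10] found that $\alpha$ is enhanced at $n\Omega=U\pm\Delta$. Their evidence was a simulation for $N=10$ and an averaging argument with a single renormalized hopping $vJ_n(A/\Omega)$. That work locates the resonances. It gives no formula for their heights and does not establish that a coherent state, $\alpha=1$, can be approached.

We settle both questions in the regime of strong interaction. For untilted wells we find the exact optimum at almost every amplitude in the multiphoton limit. We also show that one unshaped tone can program any number of links. To our knowledge, this has previously required multitone or shaped driving.

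Section II reduces Eq. (1) to a chain and shows how its couplings are tuned. Section III derives the amplitude law for untilted wells. Section IV treats tilted wells, and Sec. V is a summary.

## II. Theoretical description

Put $j=N/2$, $S_+=a_1^\dagger a_2$, $S_z=(n_1-n_2)/2$ and $|m\rangle=|j+m,j-m\rangle$. Then $S_+|m\rangle=c_m|m+1\rangle$, with $c_m=\sqrt{j(j+1)-m(m+1)}$. Dropping a constant,

$$
H(t)=-2vS_x+US_z^2+(\Delta+A\cos\Omega t)S_z .
$$

The eigenvalues $\lambda_{1,2}$ are $j\pm|\langle\mathbf S\rangle|$, so

$$
\alpha=\frac1j\sqrt{|\langle S_+\rangle|^2+\langle S_z\rangle^2},\qquad|\alpha(\psi)-\alpha(\psi')|\le2\|\psi-\psi'\|.\tag{2}
$$

The inequality holds because $\alpha$ is the maximum of $\langle\mathbf e\cdot\mathbf S\rangle/j$ over unit vectors $\mathbf e$.

### The resonant chain

Let $z=A/\Omega$ and $T=2\pi/\Omega$. Write $\psi_m=e^{-i\Theta_m(t)}\phi_m$ with $\Theta_m=(Um^2+\Delta m)t+zm\sin\Omega t$. Then $i\dot\phi=V(t)\phi$, where $\|V(t)\|=Nv$ and

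$$
\langle m+1|V(t)|m\rangle=-vc_m e^{i(\nu_m\Omega t+z\sin\Omega t)},\qquad
\nu_m=\frac{(2m+1)U+\Delta}{\Omega}.\tag{3}
$$

We call the pair $(m,m+1)$ link $m$. The two resonance branches of Ref. [10] are the conditions that $\nu_0$ or $\nu_{-1}$ be an integer. The other links have different photon numbers, and we keep all of them.

Averaging is controlled by a standard estimate [11]. Let $V(t)$ and $\bar V$ be Hermitian with norms at most $C$. Let $\mathcal U(t)$ be the propagator of $V$, and put $F(t)=\int_0^t(V-\bar V)\,dt'$. Integration by parts in Duhamel's formula gives

$$
\mathcal U(t)-e^{-i\bar Vt}=-iF(t)\,\mathcal U(t)-\int_0^te^{-i\bar V(t-t')}(\bar VF-FV)\,\mathcal U(t')\,dt',
$$

and hence

$$
\|\mathcal U(t)-e^{-i\bar Vt}\|\le(1+2Ct)\sup\|F\|.\tag{4}
$$

If $V$ has period $T$ and mean $\bar V$, then $F$ is periodic. On one period, $F(t)=(1-t/T)\int_0^tV-(t/T)\int_t^TV$, so $\|F\|\le CT/2$.

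**Lemma 1.** Suppose that all $\nu_m$ are integers. Let the real vector $r(t)$ solve

$$
\dot r_m=b_{m-1}r_{m-1}-b_mr_{m+1},\qquad b_m=vc_mJ_{\nu_m}(z),\qquad r_m(0)=\delta_{m0}.\tag{5}
$$

Then $\psi(t)$ lies within

$$
\eta(t)=\frac{\pi Nv}{\Omega}(1+2Nvt)\tag{6}
$$

of a state whose amplitudes have moduli $|r_m(t)|$. At the times $t\in(\mathbb Z+\frac12)T$ this state is $\sum_m i^mr_m(t)|m\rangle$.

*Proof.* The mean of the matrix element (3) is $-(-1)^{\nu_m}b_m$. Put $\sigma_m=e^{i\Theta_m(T/2)}$, so that $\sigma_0=1$ and $\sigma_{m+1}=(-1)^{\nu_m}\sigma_m$. The substitution $\phi_m=\sigma_mi^mr_m$ turns the averaged equation into Eq. (5), and Eq. (4) gives the error (6). At half-integer periods, $e^{-i\Theta_m}\sigma_m=1$. ∎

### Open and closed links

Now set

$$
\Omega=U/n,\qquad A=\zeta U,\qquad\Delta=\delta U,\qquad\mu_m=2m+1+\delta,
$$

with $n$ and $n\delta$ integers. Then $b_m=vc_mJ_{n\mu_m}(n\zeta)$. We take $\delta$ to be zero or a rational noninteger, so no $\mu_m$ vanishes.

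Call link $m$ *open* if $|\mu_m|<\zeta$ and *closed* if $|\mu_m|>\zeta$. An open link is one whose two levels cross during the cycle. We exclude $\zeta=|\mu_m|$. The *window* $W$ is the set of sites joined to $m=0$ by open links.

For $\mu>\zeta$, Kapteyn's inequality [12, §10.14] reads

$$
|J_{n\mu}(n\zeta)|\le e^{-ng(\mu)},\qquad g(\mu)=\mu\,\operatorname{arcosh}(\mu/\zeta)-\sqrt{\mu^2-\zeta^2}>0 .
$$

At most two links leave $W$. Let $g$ be the smaller of their exponents, with $g=\infty$ if there are none. Deleting these links changes the generator of Eq. (5) by at most $Nve^{-ng}$ in norm. The solution $r^W$ of the chain restricted to $W$ therefore satisfies

$$
\|r(t)-r^W(t)\|\le Nvt\,e^{-ng}.\tag{7}
$$

For fixed $0<\mu<\zeta$, Debye's formula [12, §10.19(ii)] reads

$$
\sqrt n\,J_{n\mu}(n\zeta)=\sqrt{2/\pi}\,(\zeta^2-\mu^2)^{-1/4}\cos(n\Phi_\mu-\pi/4)+O(1/n),\tag{8}
$$

$$
\Phi_\mu=\sqrt{\zeta^2-\mu^2}-\mu\arccos(\mu/\zeta).
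$$

The phase $n\Phi_\mu$ is the Stückelberg phase familiar from driven two-level systems [13]. Let $\mathcal M$ be the set of distinct values of $|\mu_m|$ on links inside $W$. We call $\zeta$ *generic* if $2\pi$ and the $\Phi_\mu$, $\mu\in\mathcal M$, are linearly independent over $\mathbb Q$.

**Lemma 2.**

(a) All but countably many $\zeta$ are generic.

(b) A rational $\zeta$ is generic if the numbers $\sqrt{\zeta^2-\mu^2}$, $\mu\in\mathcal M$, are linearly independent over $\mathbb Q$.

(c) Let $\zeta$ be generic and let real numbers $\beta_\mu$ be given. There is a $\tau>0$ with the following property. For every $\epsilon>0$, the inequalities

$$
|\tau\sqrt n\,J_{n\mu}(n\zeta)-\beta_\mu|<\epsilon\qquad\text{for all }\mu\in\mathcal M
$$

hold for a set of $n$ of positive lower density in any arithmetic progression.

*Proof.* (a) The set $\mathcal M$ is constant on each of finitely many intervals of $\zeta$. Fix one of them and a nonzero integer vector $(l_\mu)$. The function $\sum l_\mu\Phi_\mu$ is analytic for $\zeta>\mu_*$, where $\mu_*$ is the largest $\mu$ with $l_\mu\ne0$. Its derivative is $\zeta^{-1}\sum l_\mu\sqrt{\zeta^2-\mu^2}$. The second derivative diverges as $\zeta\downarrow\mu_*$, so the function is not constant. It therefore takes values in $2\pi\mathbb Z$ at only countably many points. There are countably many vectors $(l_\mu)$.

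(b) Suppose that $\sum l_\mu\Phi_\mu\in2\pi\mathbb Z$. Each $e^{i\mu\arccos(\mu/\zeta)}$ is algebraic, because $\mu$ and $\zeta$ are rational. Hence $\exp(i\sum l_\mu\sqrt{\zeta^2-\mu^2})$ is algebraic. By the Hermite–Lindemann theorem, the exponential of a nonzero algebraic number is transcendental. So the exponent vanishes, and all $l_\mu$ are zero.

(c) By the Kronecker–Weyl theorem, $(n\Phi_\mu)_{\mu\in\mathcal M}$ is equidistributed modulo $2\pi$ along every arithmetic progression. Choose $\tau$ with $\tau\sqrt{2/(\pi\zeta)}>\max|\beta_\mu|$. The leading terms of Eq. (8) then satisfy the inequalities, with $\epsilon/2$, on a nonempty open subset of the torus. The remainders tend to zero. ∎

Kronecker's theorem has been used to align the eigenphases of a fixed spin chain [14]. Here it selects the couplings themselves.

### States reached by the chain

State synthesis by static chains was studied by Kay, who tuned on-site fields as well as couplings [15], and by Moradi and Karimipour for quasi-one-dimensional chains [16]. We need an auxiliary version without fields.

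**Lemma 3.** Let $\mathcal K_d$ be the set of real antisymmetric tridiagonal $d\times d$ matrices, $d\ge2$. For any basis vector $e_s$, the vectors $e^Me_s$ with $M\in\mathcal K_d$ are dense in the real unit sphere.

*Proof.* Let $p$ be the target. The case $d=2$ is a plane rotation. For $d=3$, the matrices $e^M$ are all rotations about axes in the plane of $e_1$ and $e_3$. One such axis is orthogonal to $p-e_s$, and a rotation about it sends $e_s$ to $p$.

Let $d\ge4$. We may assume that no component of $p$ vanishes. After reversing the chain if necessary, we may also assume $s\le d-2$. Define

$$
u=\cos\theta\,e_s+\sin\theta\,e_{s+2},\qquad w=\sin\theta\,e_s-\cos\theta\,e_{s+2},\qquad G=e_{s+1}w^{\mathsf T}-we_{s+1}^{\mathsf T}\in\mathcal K_d .
$$

Let $P$ project on the plane of $w$ and $e_{s+1}$, which $G$ rotates, and put $Q=1-P$. The difference $\|Pp\|^2-\sin^2\theta$ is positive at $\theta=0$ and negative at $\theta=\pi/2$. Choose a zero $\theta\in(0,\pi/2)$. Then

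$$
\|Pp\|=\|Pe_s\|,\qquad Qe_s=\cos\theta\,u,\qquad\|Qp\|=\cos\theta .
$$

The range of $Q$ has the ordered basis $e_1,\dots,e_{s-1},u,e_{s+3},\dots,e_d$. By induction there is an $M'\in\mathcal K_{d-2}$ in this basis for which $e^{M'}Qe_s$ is as close to $Qp$ as we wish. Extend $M'$ by zero on the range of $P$.

Build $M''\in\mathcal K_d$ from the entries of $M'$ as follows. The entry joining $e_{s-1}$ to $u$, if present, is divided by $\cos\theta$ and placed on $(s-1,s)$. The entry joining $u$ to $e_{s+3}$, if present, is divided by $\sin\theta$ and placed on $(s+2,s+3)$. The two links among $s,s+1,s+2$ are set to zero, and the remaining entries are copied. Then $QM''Q=M'$ and $PM''P=0$.

It follows that $e^{-\lambda tG}M''e^{\lambda tG}$ has mean $M'$ and period $2\pi/\lambda$. Equation (4) gives

$$
e^{\lambda G+M''}=e^{\lambda G}e^{M'}+O(1/\lambda).
$$

Choose $\varphi$ with $e^{\varphi G}Pe_s=Pp$, put $\lambda=\varphi+2\pi l$, and let the integer $l$ tend to infinity. ∎

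### The multiphoton limit

We fix $N,U,\zeta,\delta$ and let $n\to\infty$. The hopping $v=v_n$ and the observation time $t_n=\tau_n/v_n$ may be any sequences with

$$
\frac{\tau_n}{\sqrt n}\to\infty,\qquad\frac{\ln\tau_n}{n}\to0,\qquad\frac{n\tau_nv_n}{U}\to0 .\tag{9}
$$

An example is $v_n=U/n^3$, $\tau_n=n$. The first condition gives the open links time to act. The second makes the error (7) vanish, and the third makes the error (6) vanish. We write $\alpha_{\max}(n)=\max_{0\le t\le t_n}\alpha(t)$.

For $\tau$ as in Lemma 2(c), let $t_*$ be the first half-integer multiple of $T$ after $\tau\sqrt n/v$. Since $vT\to0$, for large $n$ we have

$$
t_*\le t_n,\qquad t_*b_m=c_m\,\tau\sqrt n\,J_{n\mu_m}(n\zeta)+o(1).\tag{10}
$$

## III. Untilted wells

For $\Delta=0$ the window is $|m|\le K$, where $K$ is the number of positive odd integers below $\min(\zeta,N)$. Let $\Lambda_K$ be the largest eigenvalue of $S_x/j$ compressed to these $2K+1$ states. By the Perron–Frobenius theorem,

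$$
0=\Lambda_0<\Lambda_1<\dots<\Lambda_j=1 .
$$

**Theorem 1.** Let $\Delta=0$, $\Omega=U/n$ and $A=\zeta U$, where $\zeta$ is not an odd integer.

(a) For all $n\ge1$, $v>0$ and $t\ge0$,

$$
\alpha(t)\le\Lambda_K+2\eta(t)+2Nvt\,e^{-ng}.\tag{11}
$$

(b) If $\zeta$ is generic, then in the limit (9)

$$
\limsup_{n\to\infty}\alpha_{\max}(n)=\Lambda_K .\tag{12}
$$

For every $\epsilon>0$, a set of $n$ of positive lower density gives $\alpha>\Lambda_K-\epsilon$ at a time $O(\sqrt n/v)$.

(c) In particular, for generic $\zeta$ the optimum (12) equals one if and only if $A>(N-1)U$. In that case the state comes arbitrarily close, up to a global phase, to the coherent state $(2^NN!)^{-1/2}(ia_1^\dagger+a_2^\dagger)^N|\mathrm{vac}\rangle$.

*Proof.* We have $c_{-m-1}=c_m$ and $\nu_{-m-1}=-\nu_m$, so $b_{-m-1}=(-1)^nb_m$. Uniqueness for Eq. (5) gives

$$
r^W_{-m}=(-1)^{(n+1)m}\,r^W_m .
$$

Any state with moduli $|r_m^W|$ therefore has $\langle S_z\rangle=0$ and

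$$
|\langle S_+\rangle|\le\sum_mc_m|r^W_m||r^W_{m+1}|\le j\Lambda_K .
$$

Lemma 1 and Eqs. (2) and (7) now give (a). They also give the upper bound in (b), which is the whole statement if $K=0$.

For the lower bound let $K\ge1$ and take $n$ odd, so that $r^W$ is even in $m$. Put $x_0=r_0^W$ and $x_m=\sqrt2\,r_m^W$ for $1\le m\le K$. The unit vector $x$ obeys Eq. (5) on $K+1$ sites, with couplings

$$
\sqrt2\,b_0,\ b_1,\ \dots,\ b_{K-1}.
$$

These belong to the distinct values $\mu=1,3,\dots,2K-1$.

The normalized top eigenvector $p$ of the compressed $S_x$ is positive and even in $m$. Fold it in the same way. Lemma 3 provides an $M\in\mathcal K_{K+1}$ whose exponential sends $x(0)$ arbitrarily close to the folded $p$. By Lemma 2(c) and Eq. (10), $t_*$ times the generator of $x$ is arbitrarily close to $M$ for a set of odd $n$ of positive lower density.

The errors (6) and (7) vanish in the limit, so $\psi(t_*)$ is arbitrarily close to $\sum i^mp_m|m\rangle$. This state has $\alpha=\Lambda_K$, which proves (b).

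Finally, $K=j$ is equivalent to $\zeta>N-1$. In that case $p$ is the top eigenvector of $S_x$, and the factor $i^m$ rotates it into the state in (c). ∎

The steps of the staircase are explicit. For $N=10$, the particle number of Ref. [10], the folded matrix of $S_x$ has squared off-diagonal entries $15,\,7,\,6,\,9/2,\,5/2$. This gives:

| $A/U$ | $\Lambda_K$ |
|---|---|
| $(1,3)$ | $\sqrt{15}/5\approx0.775$ |
| $(3,5)$ | $\sqrt{22}/5\approx0.938$ |
| $(5,7)$ | $\sqrt{14+\sqrt{106}}/5\approx0.986$ |
| $(7,9)$ | $\sqrt{65+\sqrt{1201}}/10\approx0.998$ |
| $>9$ | $1$ |

The amplitude $A=10U$ is generic for $N=10$. The square roots in Lemma 2(b) are $3\sqrt{11},\sqrt{91},5\sqrt3,\sqrt{51},\sqrt{19}$, and square roots of distinct squarefree integers are linearly independent over $\mathbb Q$. Thus the single tone $10U\cos(Ut/n)$ brings ten bosons arbitrarily close to full coherence, for suitable $n$ and small enough $v$.

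At fixed $\zeta$ and $N\to\infty$ we have $c_m/j\to1$ throughout the window, so

$$
\Lambda_K\to\cos\frac{\pi}{2K+2}.
$$

Letting $A/U$ grow afterwards gives the cost of coherence with its sharp constant,

$$
1-\Lambda_K\sim\frac{\pi^2}{2}\left(\frac UA\right)^2 .\tag{13}
$$

The upper bound needs the restriction to subexponential times. For example, let $N=2$, $\zeta<1$ and $n$ odd. The folded chain has one nonzero coupling, and it reaches $\alpha=1$ after a time exponentially large in $n$.

## IV. Tilted wells

A tilt splits the resonance into the branches $U\pm\Delta$. We first show that a typical point on either branch stays far from coherence when $N$ is large.

**Proposition.** Suppose that $2U/\Omega$ is not an integer, that $\nu=\nu_0$ or $\nu=\nu_{-1}$ is an integer, and that $J_\nu(z)\ne0$. For any fixed $\tau\ge\pi/(2c_0|J_\nu(z)|)$,

$$
\lim_{v\to0}\ \max_{0\le t\le\tau/v}\alpha(t)=\frac{j+1}{2\sqrt{j^2+j-1}} .\tag{14}
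$$

*Proof.* If $\nu_m$ is not an integer, the integrals of Eq. (3) over successive periods form a geometric sequence with ratio $e^{2\pi i\nu_m}\ne1$. Their partial sums are $O(v)$. Equation (4) therefore applies with only the integer links kept in $\bar V$, and the error is $O(v)$ for $t\le\tau/v$.

Since $\nu_{m+1}-\nu_m=2U/\Omega$, no two adjacent links are kept. The motion is a Rabi oscillation between $|0\rangle$ and one neighbor. The population $y$ of that neighbor covers $[0,1]$, and

$$
j^2\alpha^2=j(j+1)\,y(1-y)+y^2 .
$$

Maximizing over $y$ gives Eq. (14). ∎

The height (14) is about $0.557$ for $N=10$ and tends to $1/2$ for large $N$. Higher coherence requires several links to be resonant together. When they are, the tilt is an advantage, because it separates links $m$ and $-m-1$.

**Theorem 2.** Let $\Delta/U$ be a rational noninteger, let $\zeta=A/U$ be generic, and let $\Omega=U/n$ with $n$ a multiple of twice the denominator of $\Delta/U$. Work in the limit (9).

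For every real unit vector $p$ supported in $W$ and every $\epsilon>0$, there is a set of $n$ of positive lower density for which, up to a global phase,

$$
\Big\|\psi(t)-\sum_mi^mp_m|m\rangle\Big\|<\epsilon\tag{15}
$$

at a half-integer period $t=O(\sqrt n/v)$. Conversely, at all half-integer periods up to $t_n$, the state is within $o(1)$ of a state of this form. Moreover, $\limsup\alpha_{\max}(n)$ is the maximum of $\alpha$ over all states supported in $W$.

*Proof.* The case $W=\{0\}$ follows from Lemma 1 and Eq. (7), so assume that $W$ has at least two sites.

The equation $\mu_m=-\mu_{m'}$ would make $\delta$ an integer, so the $|\mu_m|$ are distinct. All $\nu_m$ are even, so $J_{\nu_m}=J_{|\nu_m|}$. Lemma 3 supplies a tridiagonal $M$ on $W$ whose exponential sends $|0\rangle$ close to $p$. Lemma 2(c) and Eq. (10) make $t_*$ times the generator of $r^W$ close to $M$. Lemma 1 and Eq. (7) then give Eq. (15), as well as the converse.

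By Eq. (2), replacing amplitudes by their moduli cannot decrease $\alpha$, and the factor $i^m$ does not change it. The maximum over $W$ is therefore attained on a state of the form (15). Lemma 1 and Eq. (7) show that it is exceeded by at most $o(1)$ at any time up to $t_n$. ∎

If $A>(N-1)U+|\Delta|$, the window is the whole Fock space. A single tone then prepares coherent states of any population imbalance, every Fock state, and the states $(|N,0\rangle\pm|0,N\rangle)/\sqrt2$.

For $N=10$ and the tilt $\Delta=U/5$ used in Ref. [10], the amplitude $A=10U$ is again generic. The ten integers $25(\zeta^2-\mu_m^2)$ have the distinct squarefree parts $141,21,481,1,69,154,561,114,301,6$.

### A drive in closed form

Theorems 1 and 2 select $n$ by equidistribution. We now give a protocol that needs no such selection. It cuts the chain at a Bessel zero, an idea used for modulated interactions by Gong, Morales-Molina and Hänggi [17]. Next to the cut, the couplings grow almost linearly. The exactly linear chain is the known SU(1,1) lattice [18].

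For an integer $q\ge1$, let $z_q$ be the first positive zero of $J_q$, and choose

$$
\Omega=2U,\qquad\Delta=(2q+1)U,\qquad A=2Uz_q .\tag{16}
$$

Put $\kappa=vjJ_{q+1}(z_q)$ and $\gamma=1-q/z_q$. For large $q$ [12, §10.21(vii)],

$$
\gamma\sim1.856\,q^{-2/3},\qquad J_{q+1}(z_q)\sim1.113\,q^{-2/3}.\tag{17}
$$

**Theorem 3.** For the drive (16), all even $N$, all $v>0$ and all positive $t\in(\mathbb Z+\frac12)T$,

$$
|\alpha(t)-\tanh\kappa t|\le2\eta(t)+\frac{8L}{N}+\frac{440L^3}{N^2}+36\gamma L^3,\qquad L=\cosh^2\kappa t .\tag{18}
$$

*Proof.* Here $\nu_m=q+m+1$. Thus $b_{-1}=0$, and $r$ stays on $m\ge0$. We extend the chain to all $m\ge0$ by setting $c_m=0$ for $m\ge j$, and we extend $\mathbf S$ by zero. The inequality in Eq. (2) remains valid. With $k=m+1$,

$$
\frac{b_m}{\kappa}=\frac{c_m}{j}\,y_k,\qquad y_k=\frac{J_{q+k}(z_q)}{J_{q+1}(z_q)} .
$$

*The couplings are nearly linear.* First zeros increase with the order, so $y_k>0$ for $k\ge1$. Also $y_0=0$, $y_1=1$ and $y_k\to0$. The Bessel recurrence gives

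$$
y_{k+1}-2y_k+y_{k-1}=-h_ky_k,\qquad h_k=\frac{2(z_q-q-k)}{z_q}\le2\gamma .
$$

The increments $y_{k+1}-y_k$ start at $1$, decrease while $h_k>0$, and then increase to $0$. Hence $y_k\le k$. Summing the recurrence twice gives

$$
0\le k-y_k=\sum_{l=1}^{k-1}(k-l)h_ly_l\le\frac{\gamma k^3}{3}.
$$

From $c_m\le j+\frac12$ and $c_m^2\ge j^2-k^2$ we get $|c_m/j-1|\le1/N+4k^2/N^2$. The defect $D_m=b_m/\kappa-k$ therefore obeys

$$
|D_m|\le\frac kN+\Big(\frac4{N^2}+\frac\gamma3\Big)k^3 .\tag{19}
$$

*Comparison with the linear chain.* Put $\xi=\kappa t$. The unit vector $\rho_m=\tanh^m\xi/\cosh\xi$ satisfies

$$
\partial_\xi\rho_m=m\rho_{m-1}-(m+1)\rho_{m+1},\qquad\rho_m(0)=\delta_{m0}.
$$

Under the weights $\rho_m^2$, the variable $k$ is geometric with mean $L$. Its moments satisfy

$$
\mathbb E\,k^a\le\mathbb E\,k(k+1)\cdots(k+a-1)=a!\,L^a .
$$

When $\rho$ is inserted into Eq. (5), written in the time $\xi$, the residual has components $D_{m-1}\rho_{m-1}-D_m\rho_{m+1}$, with $D_{-1}=0$. Since $\rho_{m+1}\le\rho_m$, its norm is at most

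$$
2\big(\mathbb E\,D_m^2\big)^{1/2}\le\frac{2\sqrt2\,L}{N}+2\sqrt{720}\,\Big(\frac4{N^2}+\frac\gamma3\Big)L^3 .
$$

The evolution (5) is orthogonal. Also $\int_0^\xi L\,d\xi'\le L$, and hence $\int_0^\xi L^3d\xi'\le L^3$. Duhamel's formula gives

$$
\|r-\rho\|\le\frac{3L}{N}+\frac{216L^3}{N^2}+18\gamma L^3 .\tag{20}
$$

*The coherence.* In the state $\sum i^m\rho_m|m\rangle$ we have

$$
\frac{|\langle S_+\rangle|}{j}=\tanh\xi\;\mathbb E\,\frac{c_m}{j},\qquad0\le\frac{\langle S_z\rangle}{j}\le\frac{2(L-1)}{N}.
$$

Its coherence degree therefore differs from $\tanh\xi$ by at most $2L/N+8L^2/N^2$. Combining this with Eqs. (2), (6) and (20) proves Eq. (18). ∎

Since $1-\tanh\kappa t\le1/L$, Theorem 3 gives full coherence at polynomial cost. For small $\epsilon$, take

$$
q=\lceil\epsilon^{-6}\rceil,\qquad N\ge\epsilon^{-2},\qquad\frac{U}{Nv}\ge\epsilon^{-5}\ln\frac1\epsilon ,
$$

and stop at the first half-integer period with $L\ge1/\epsilon$. By Eq. (17), every term on the right of Eq. (18) is $O(\epsilon)$. Hence

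$$
1-\alpha=O(\epsilon)\qquad\text{at}\qquad t=O\!\left(\frac{\ln(1/\epsilon)}{\epsilon^{4}Nv}\right),
$$

with constants independent of $N$. The choice $\epsilon=N^{-1/2}$ gives $1-\alpha=O(N^{-1/2})$. We have not optimized these exponents.

## V. Summary

We have determined the coherence that a single tone can create from the twin-Fock state. In untilted wells, in the multiphoton limit and for all but countably many amplitudes, the optimum is the staircase $\Lambda_K$. It reaches one exactly for $A>(N-1)U$. In tilted wells, an isolated resonance gives only about one half for large $N$. Simultaneous resonances give every real superposition in the open window, up to the phase $i^m$. The explicit drive (16) approaches full coherence along $\tanh\kappa t$.

These results concern the two-mode model and require $v/U$ to decrease as the desired accuracy increases. They do not assert that $\alpha$ can approach one at a fixed ratio such as $U/v=100$. Theorems 1 and 2 give no upper bound on the first suitable photon number. Theorem 3 specifies all parameters, at the price of large $N$ and a strong tilt.

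## References

1. A. Eckardt, T. Jinasundera, C. Weiss, and M. Holthaus, Phys. Rev. Lett. **95**, 200401 (2005).
2. C. E. Creffield, *Coherent control of a self-trapped Bose-Einstein condensate*, arXiv:cond-mat/0609703.
3. R. Ma, M. E. Tai, P. M. Preiss, W. S. Bakr, J. Simon, and M. Greiner, Phys. Rev. Lett. **107**, 095301 (2011).
4. A. Bermudez and D. Porras, *Interaction-dependent photon-assisted tunneling in optical lattices*, arXiv:1504.00128.
5. B. Ahmadi, L. Du, and S. Barzanjeh, *Coherent Floquet sorting of Fock states*, arXiv:2612.09319.
6. M. C. Tichy, M. K. Pedersen, K. Mølmer, and J. F. Sherson, *Non-adiabatic many-atom quantum state control in few-well systems*, arXiv:1301.2991.
7. N. Dupont, A. Vashisht, and N. Goldman, *Extreme fragmentation of a Bose gas*, arXiv:2404.18827.
8. B. Gadway, Phys. Rev. A **92**, 043606 (2015).
9. D. Ronco *et al.*, *Floquet engineering of tight-binding Hamiltonians in momentum space lattices*, arXiv:2604.24722.
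10. H.-X. Hao, S. Feng, and S.-J. Yang, *Resonantly enhanced coherence by laser-assisted tunneling*, arXiv:1411.4096.
11. D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, Quantum **6**, 737 (2022).
12. *NIST Digital Library of Mathematical Functions*, Chapter 10.
13. S. N. Shevchenko, S. Ashhab, and F. Nori, Phys. Rep. **492**, 1 (2010).
14. C. Godsil, S. Kirkland, S. Severini, and J. Smith, Phys. Rev. Lett. **109**, 050502 (2012).
15. A. Kay, *Generating quantum states through spin chain dynamics*, arXiv:1609.01398.
16. M. Moradi and V. Karimipour, *Exact generation of quantum states by the dynamics of spin chains*, arXiv:1902.07295.
17. J. Gong, L. Morales-Molina, and P. Hänggi, Phys. Rev. Lett. **103**, 133002 (2009).
18. F. Soto-Eguibar, B. M. Rodríguez-Lara, and H. M. Moya-Cessa, *Phase state and related nonlinear coherent states*, arXiv:1402.2572.
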